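\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\swapnumbers
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem*{main}{Main result}
\newcommand{\alin}[1]{\refstepcounter{subsubsection}\medskip\noindent\textbf{\thesubsubsection}\ \emph{#1.}\ }
\renewcommand{\labelenumi}{\roman{enumi})}
\DeclareMathOperator{\Rep}{Rep}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\Nm}{Nm}
\def\bG{\mathbf G}\def\bL{\mathbf L}\def\bM{\mathbf M}\def\bP{\mathbf P}
\def\bT{\mathbf T}\def\bS{\mathbf S}\def\bN{\mathbf N}
\def\B{\mathcal B}\def\W{\mathcal W}\def\A{\mathcal A}\def\HC{\mathcal H}\def\I{\mathcal I}
\def\Z{\mathbb Z}\def\C{\mathbb C}\def\Y{\mathbb Y}\def\KK{\mathbb K}\def\LL{\mathbb L}
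\def\kk{\mathsf k}\def\HH{\mathsf H}\def\g{\mathfrak g}\def\fk{\mathfrak k}\def\n{\mathfrak n}
\def\Kp{K^{+}}\def\Kd{K^{\dagger}}\def\Zb{\overline{\mathbb Z}[\frac1p]}

\title{Reduction to depth zero of $\overline{\mathbb Z}[\frac1p]$-blocks of tame $p$-adic groups\\ in every residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To a wild inertia parameter with Levi centralizer and a cohomological invariant, Dat and Fintzen attach a Serre subcategory of the smooth representations of a $p$-adic group. They identify it with the depth-zero category of a twisted Levi subgroup, assuming that $p$ is odd and is not a torsion prime of the group or of its dual. We prove this for every $p$. We also show that the subcategory is a direct factor, which they left open, that it is a block over $\Zb$, and that the equivalence is defined over $\Z[\mu_{p^\infty},\frac1p]$. A twisted form of the equivalence holds for disconnected centralizers whose identity component is a Levi subgroup.
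\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field of residue characteristic $p$, let $\bG$ be a tamely ramified connected reductive $F$-group, and put $G=\bG(F)$. Throughout, $R$ is a commutative algebra over
\[R_0:=\Z[\mu_{p^\infty},\tfrac1p].\]
We write $\Rep_R(G)$ for the category of smooth $R$-representations and, as in \cite{DF}, $\Rep^1_R(G)$ for its depth-zero factor.

Let $\phi:P_F\to\hat\bG$ be a wild inertia parameter whose centralizer is a Levi subgroup. Dat and Fintzen \cite{DF} attach to $\phi$ a finite set of invariants $I$, and to each $I$ a twisted Levi subgroup $\bG_{\phi,I}$ dual to $C_{\hat\bG}(\phi)$. When $p$ is odd and is not a torsion prime of $\bG$ or $\hat\bG$, they construct a Serre subcategory $\Rep^{\phi,I}_R(G)$. They prove that it is equivalent to $\Rep^1_R(G_{\phi,I})$ if $R$ is a $\Z[\mu_{4p^\infty},\frac1{\sqrt p}]$-algebra. Our result is, in brief, the following.

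\begin{main}[short form]
For every $p$ and every $(\phi,I)$, there is a direct factor $\Rep^{\phi,I}_R(G)$ of $\Rep_R(G)$ that is equivalent to $\Rep^1_R(G_{\phi,I})$. It is a block if $R\subseteq\Zb$, and it is the category of \cite{DF} whenever the latter is defined.
\end{main}

Apart from the range of primes, this sharpens \cite{DF} in two ways. The direct factor property is posed as a problem in \cite[2.8.1]{DF}, and is obtained there only when $p$ does not divide the order of the Weyl group. Also, $R_0$ is the smallest possible coefficient ring, since for $\mathrm{GL}_1$ it is needed to define the factors.

For small $p$, the obstacle is that $\phi$ need not give an input for Yu's construction. Take $\mathrm{Sp}_4$ with $p=2$ and a character $(\chi_1,\chi_2)$ of the diagonal torus, where $\chi_1$ and $\chi_2$ have the same depth $r>0$ and agree in depth $r$. The roots along which this character has depth $<r$ are the short ones. They do not form a closed subsystem, so there is no twisted Levi sequence. We therefore pass from $\bG_{\phi,I}$ to $\bG$ in one step.

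\medskip
\textbf{Parameters.} A \emph{datum} is a pair $\delta=(\bL,\phi)$ in which
\begin{itemize}
\item $\bL\subseteq\bG$ is a twisted Levi $F$-subgroup that splits over a tame extension;
\item $\phi:P_F\to Z(\hat\bL)$ is the restriction of a cocycle of $W_F$, and $\alpha^\vee\circ\phi\ne1$ for every absolute root $\alpha$ of $\bG$ outside $\bL$.
\end{itemize}
The last condition says that $C_{\hat\bG}(\phi)^\circ=\hat\bL$. We put $\bS=Z(\bL)^\circ$, and we let $\bN$ be the stabilizer of $\delta$ in $\bG$. Both $\bN/\bL$ and $\pi_0(C_{\hat\bG}(\phi))$ are the stabilizer of $\phi$ in the Weyl group of $\bG$, modulo the Weyl group of $\bL$. We call $\delta$ \emph{connected} if $\bN=\bL$. The pairs $(\phi,I)$ are the $G$-conjugacy classes of connected data (Lemma \ref{dict}). If an $F$-Levi subgroup $\bM$ contains $\bS$, then $\delta_M=(\bL\cap\bM,\phi)$ is a datum for $\bM$. Finally, $\B_\delta$ denotes the image of the extended building of $L$ in the reduced building $\B$ of $G$.

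\begin{main}[precise form]
Let $p$ be any prime and let $\delta$ be a datum.
\begin{enumerate}
\item The $G$-conjugacy class of $\delta$ determines a non-zero direct factor $\Rep^\delta_R(G)$ of $\Rep_R(G)$. Distinct classes give orthogonal factors.
\item If $\delta$ is connected, there is an equivalence $\I:\Rep^1_R(L)\to\Rep^\delta_R(G)$. For $x\in\B_\delta$ and any representation $\rho$ of $L_x/L_{x,0+}$, it satisfies
\[\I(\ind_{L_x}^L\rho)\simeq\ind_{K_x}^G(\kappa_x\otimes\rho),\]
where $\kappa_x$ is the twisted Heisenberg--Weil representation of \ref{statement}. If moreover $R\subseteq\Zb$, then $\Rep_R^\delta(G)$ is a block.
\item For any $\delta$, there is a central extension $\tilde N$ of $N$ by $R_0^\times$, split over $L$, such that $\Rep^\delta_R(G)$ is equivalent to the category of genuine depth-zero representations of $\tilde N$.
\item Let $\bP$ be a parabolic $F$-subgroup with Levi component $\bM$.
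\begin{enumerate}
\item If $\bS\subseteq\bM$, then $i_P(\Rep_R^{\delta_M}(M))\subseteq\Rep_R^\delta(G)$.
\item We have $r_P(\Rep^\delta_R(G))\subseteq\prod\Rep_R^{\delta'_M}(M)$, where $\delta'$ runs over the $G$-conjugates of $\delta$ with $\bS'\subseteq\bM$, up to $M$-conjugacy.
\item If $\bN\subseteq\bM$, then $i_P:\Rep^{\delta_M}_R(M)\to\Rep^\delta_R(G)$ is an equivalence. A quasi-inverse is the $\delta_M$-component of $r_P$.
\end{enumerate}
\end{enumerate}
\end{main}

Here is how the proof is organized, and where its ideas come from.
\begin{itemize}
\item The overall plan is that of \cite{DF}: idempotents indexed by the building, followed by a coefficient system of Heisenberg--Weil representations.
\item In Section \ref{groups} we define compact groups from the depths of the characters $\alpha^\vee\circ\phi$, as Roche \cite{Ro} does for principal series. At bad primes his function need not be concave, but the valuations of the Chevalley constants make up for this.
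\item In Section \ref{split} we compute the intertwining without generic elements of the Lie algebra, by moving a point of the building to infinity and back. Crossing walls by means of Heisenberg groups is a device of Kim and Yu \cite{KY}. Section \ref{descent} descends from a splitting field to $F$ using multiplicative local systems.
\item Part i) is Theorem \ref{factor}. It combines a variant of the support projections of Meyer and Solleveld \cite{MS} with noetherianity over $\C$. Projectors of this Euler--Poincar\'e shape appear in \cite{BKV,MoS}. Part iv) is proved in Section \ref{parabolic}.
\item The equivalences are Theorem \ref{equiv}. For odd $p$ we correct the Weil representation by a spinor norm, an idea of Fintzen, Kaletha and Spice \cite{FKS}. For $p=2$ we use polarized and unitary Weil representations, as Takaya \cite{Ta} does.
\item The assertion on blocks is Theorem \ref{block}, which extends results of Dat and Lanard \cite{DL} to all tame groups.
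\end{itemize}

Several recent papers construct supercuspidal representations for small $p$. Fintzen and Schwein \cite{FS} allow $p=2$ in Yu's construction \cite{Yu} and drop his condition GE2. Takaya \cite{Ta} extends the twisted construction to $p=2$. Both start from a twisted Levi sequence. Liu, Nie and Yu \cite{LNY} use deep level Deligne--Lusztig varieties and reach characters that have no Howe factorization. Our concern is instead with whole categories and integral coefficients. For complex Bernstein blocks and odd $p$, reduction to depth zero via Kim--Yu types is due to Adler, Fintzen, Mishra and Ohara \cite{AFMO}.

When $p$ does not divide the order of the Weyl group, our factors exhaust $\Rep_R(G)$ by \cite[2.8.4]{DF}. For other $p$ they need not, and we prove nothing about parameters whose connected centralizer is not a Levi subgroup. We also do not decide whether $\tilde N$ splits when $\delta$ is disconnected.

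\subsection{Notation}

We write $v$ for the valuation, $\kk$ for the residue field of $F$, $q=|\kk|$ and $\mu=\mu_{p^\infty}$. We fix a non-trivial character of $\mathbb F_p$, and denote by $\psi$ its composite with the trace of any finite field of characteristic $p$. The functor $\ind$ is compact induction, and $i_P,r_P$ are unnormalized. Two characters are \emph{compatible} if they agree on the intersection of their domains.

For a split group and a root $\alpha$, let $\exp:\g_\alpha\to U_\alpha$ be the canonical isomorphism. There is a canonical pairing $(X,Y)\mapsto XY$ on $\g_\alpha\times\g_{-\alpha}$, and with $d=1+XY$ we have
\begin{equation}\label{sl2}
\exp(X)\exp(Y)=\exp(Y/d)\,\alpha^\vee(d)\,\exp(X/d).
\end{equation}
For $\beta\ne\pm\alpha$, Chevalley's formula reads $[u_\alpha(a),u_\beta(b)]=\prod_{i,j>0}u_{i\alpha+j\beta}(C_{\alpha\beta ij}a^ib^j)$. Subscripts $x,r$ refer to the Moy--Prasad filtrations.

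\section{From parameters to direct factors}

\subsection{Data, characters and cells}

\alin{Characters}\label{chars}
Let $\delta=(\bL,\phi)$ be a datum. By \cite[2.2.7]{DF}, which holds for all $p$, we can extend $\phi$ to a cocycle $\hat\varphi:W_F\to Z(\hat\bL)$ whose class has $p$-power order. Let $\chi:L\to\mu$ be the associated character.

Let $E/F$ be a finite tame Galois extension that splits $\bL$. We define $\chi_E:\bL(E)\to\mu$ as the $e(E/F)$-th root of the character associated with $\hat\varphi|_{W_E}$. It is Galois invariant and trivial on root subgroups. If $\bT\subseteq\bL_E$ is a split maximal torus, then $\chi_E|_{\bT(E)_{0+}}$ and $\phi:P_F\to\hat\bT$ determine each other by class field theory. As $\phi$ determines the roots of $\bL$, \emph{a datum is determined by $\bT$ and $\chi_E|_{\bT(E)_{0+}}$}.

In \cite[\S2.2]{DF}, where no hypothesis is made on $p$, the invariant $I$ is a $G$-conjugacy class of $F$-rational embeddings $\iota$ of the torus dual to $C_{\hat\bG}(\phi)_{\rm ab}$ into $\bG$. The centralizer $\bG_\iota$ of $\iota$ is dual to $C_{\hat\bG}(\phi)$.

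\begin{lem}\label{dict}
The map $(\phi,\iota)\mapsto(\bG_\iota,\phi)$ induces a bijection from the pairs $(\phi,I)$, with $\phi$ taken up to conjugacy, to the $G$-conjugacy classes of connected data.
\end{lem}

\begin{proof}
Let $(\bL,\phi)$ be connected. Choose a tame maximal $F$-torus $\bT\subseteq\bL$ and a dual embedding $\hat\bT\to\hat\bG$. The latter extends to an $L$-embedding that is the identity on $P_F$, because $H^2(W_F/P_F,\hat\bT)$ vanishes (see the proof of \cite[2.2.4]{DF}). We obtain a parameter $\phi$ for $\bG$ with Levi centralizer. The dual of the equivariant map $\hat\bT\to C_{\hat\bG}(\phi)_{\rm ab}$ is an $F$-rational $\iota$, and $\phi$ is relevant by \cite[2.2.3 ii), 2.2.5]{DF}. This is the argument of \cite[2.8.5]{DF}.

By the definition of $\iota$, every preimage of $(\bL,\phi)$ arises in this way from some dual embedding. Two dual embeddings are conjugate. If they give the same $\phi$, they are conjugate under $C_{\hat\bG}(\phi)$. This group is connected, so it acts trivially on its abelianization and the two embeddings give the same $\iota$.
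\end{proof}

\alin{Cells}
Subdivide the reduced building of $\bG(E)$ by the hyperplanes on which an affine root takes a value in $\frac12v(E^\times)$. The non-empty intersections of the resulting facets with $\B$ are called \emph{cells}. They are relatively open polytopes, and they form a locally finite $G$-invariant subdivision of $\B$ in which $\B_\delta$ is a convex subcomplex. We write $x\succeq y$ if $y$ lies in the closure of the cell of $x$.

\subsection{Compact groups over a splitting field}\label{groups}

In this section and the next, data and buildings are taken over $E$, and plain letters denote groups of $E$-points. Let $\bT\subseteq\bL$ be a split maximal torus, with root systems $\Phi_L\subseteq\Phi$. Let $r_\alpha\in v(E^\times)$ be the least $r\geq0$ such that $\chi_E\circ\alpha^\vee$ is trivial on $E^\times_{r+}$, and put $f(\alpha)=r_\alpha/2$. Then $f(-\alpha)=f(\alpha)$, and $f(\alpha)=0$ if and only if $\alpha\in\Phi_L$.

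\begin{lem}\label{ineq}
If $\beta\neq\pm\alpha$ and $\gamma=i\alpha+j\beta$ is a root with $i,j>0$, then
\[f(\gamma)\leq\max(f(\alpha),f(\beta))+v(C_{\alpha\beta ij}).\]
\end{lem}

\begin{proof}
We have $|\gamma|^2\gamma^\vee=i|\alpha|^2\alpha^\vee+j|\beta|^2\beta^\vee$. The claim is clear if $\gamma^\vee\in\Z\alpha^\vee+\Z\beta^\vee$. In rank two, this fails only when $\alpha,\beta$ are short and $\gamma$ is long. Then $m\gamma^\vee=i\alpha^\vee+j\beta^\vee$ and $C_{\alpha\beta ij}=\pm m$, with $m=2$ in type $B_2$ and $m=3$ in type $G_2$.

We may assume that $m\ne0$ in $E$. Put $r=\max(r_\alpha,r_\beta)$. By Hensel's lemma, each element of $E^\times_{(r+2v(m))+}$ is the $m$-th power of an element of $E^\times_{r+}$. Hence $r_\gamma\leq r+2v(m)$.
\end{proof}

\alin{Definitions}
For $x$ in the apartment of $\bT$, put
\begin{align*}
\Kp_x&=\langle T_{0+},\ U_{\alpha,x,f(\alpha)+}\ (\alpha\in\Phi)\rangle,&
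\fk^+_x&=\textstyle\bigoplus_{\alpha\notin\Phi_L}\g_{\alpha,x,f(\alpha)+},\\
\Kd_x&=\langle \Kp_x,\ U_{\alpha,x,f(\alpha)}\ (\alpha\notin\Phi_L)\rangle,&
\fk^\dagger_x&=\textstyle\bigoplus_{\alpha\notin\Phi_L}\g_{\alpha,x,f(\alpha)}.
\end{align*}
The $\kk_E$-vector space $V_x=\fk_x^\dagger/\fk_x^+$ is graded by non-zero weights of $\bS$. For $\alpha\notin\Phi_L$, choose $c_\alpha\in E$ of valuation $-r_\alpha$ such that $\chi_E(\alpha^\vee(1+z))=\psi(\overline{c_\alpha z})$ whenever $v(z)\geq r_\alpha$. Define $\omega(X,Y)=\overline{c_\alpha XY}$ for $X\in\g_\alpha$ and $Y\in\g_{-\alpha}$, and declare all other pairs of root lines orthogonal. This is a symplectic form on $V_x$.

Let $H(V_x)$ be the central extension of $V_x$ by $\kk_E$ that contains each weight space as a subgroup, with $[X,Y]=\omega(X,Y)$ for homogeneous $X,Y$. A model is given by the cocycle $\omega(X_+,Y)$, where $X_+$ is the part of $X$ of positive weight for some order on the weights. The construction is functorial, and graded isotropic subspaces lift canonically to subgroups. Let $\HH_x$ be the pushout of $H(V_x)$ along $\psi:\kk_E\to\mu$.

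\begin{prop}\label{splitgroups}\leavevmode
\begin{enumerate}
\item For any positive system, each of $\Kp_x$ and $\Kd_x$ is the product of its negative root subgroups, of $T_{0+}$ and of its positive root subgroups, these being the subgroups listed as generators.
\item There is a unique homomorphism $j_x:\Kd_x\to\HH_x$ that equals $\chi_E$ on $T_{0+}$, kills the root subgroups of $\Kp_x$, and sends $\exp(X)$ to the class of $X$ for $X\in\g_{\alpha,x,f(\alpha)}$, $\alpha\notin\Phi_L$. It induces an isomorphism $\Kd_x/\Kp_x\simeq V_x$, and it restricts to a character $\theta_x:\Kp_x\to\mu$.
\item These objects depend only on $(\delta,x)$, and not on $\bT$.
\end{enumerate}
\end{prop}

The map $j_x$ plays the role of Yu's special isomorphism. We write $\theta_{\delta,x}$, $\Kd_{\delta,x}$, and so on, when $\delta$ varies.

\begin{proof}
Let $K^-$ be defined like $\Kp_x$, with $\ker(\chi_E|_{T_{0+}})$ in place of $T_{0+}$. We prove i) for all three groups, as in \cite[6.4.9]{BT}. By Lemma \ref{ineq}, the product of the positive root subgroups, in any order, is a group. By \eqref{sl2}, the set described in i) does not change when the positive system is changed by a simple reflection. It is therefore stable under left multiplication by all generators, which proves i). In particular $\Kp_x$ has a character $\theta_x$ with kernel $K^-$ that extends $\chi_E|_{T_{0+}}$.

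Let $\alpha\in\Phi$. By Lemma \ref{ineq} and \eqref{sl2}, the commutator of $U_{\alpha,x,f(\alpha)}$ with any generator of $\Kp_x$ lies in $K^-$. So $U_{\alpha,x,f(\alpha)}$ normalizes $\Kp_x$ and fixes $\theta_x$.

Now let $\alpha,\beta\notin\Phi_L$, $X\in\g_{\alpha,x,f(\alpha)}$ and $Y\in\g_{\beta,x,f(\beta)}$. If $\beta\ne-\alpha$, then $[\exp X,\exp Y]\in K^-$, because $f(\alpha)+f(\beta)>\max(f(\alpha),f(\beta))$. If $\beta=-\alpha$, the commutator is $\alpha^\vee(1+XY)$ modulo $K^-$. These are the defining relations of $\HH_x$, whence ii).

Two choices of $\bT$ are conjugate under $L_{x,0}$, which is generated by $T_0$ and the groups $U_{\beta,x,0}$ with $\beta\in\Phi_L$. So it suffices to show that these generators preserve our objects. This is clear for $T_0$. Let $g\in U_{\beta,x,0}$, and expand $g\exp(X)g^{-1}$ by Chevalley's formula, with $X$ as above. By Lemma \ref{ineq}, the factors in $U_{i\alpha+j\beta}$ with $i\geq2$ lie in $K^-$. The others are the exponentials of the components of $\mathrm{Ad}(g)X$, which lie in $\fk^\dagger_x$ and have the same $\bS$-weight as $X$. Thus $g$ preserves $\Kd_x$, $\fk_x^\dagger$ and likewise $\fk_x^+$. It preserves the commutator pairing $\psi\circ\omega$, hence $\omega$, and it commutes with $j_x$.
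\end{proof}

\subsection{Intertwining over a splitting field}\label{split}

Fix $x\in\B_\delta$ and a cocharacter $\lambda$ of $\bS$ with centralizer $\bL$. Let $P=LU$ and $\bar P=L\bar U$ be the parabolic subgroups attached to $\lambda$ and $-\lambda$. We use the index $t$ for the objects attached to $x+t\lambda$. As $t\to\infty$, the groups $U\cap\Kd_t$ increase to $U$ and the groups $\bar U\cap\Kd_t$ decrease to $1$. For small $\epsilon>0$ we have
\begin{equation}\label{wall}
\Kp_{t+\epsilon}=\Kp_t\,(U\cap\Kd_t),\qquad \Kp_{t-\epsilon}=\Kp_t\,(\bar U\cap\Kd_t).
\end{equation}
These are the preimages in $\Kd_t$ of two complementary Lagrangians of $V_t$. The space $V_t$ vanishes outside a discrete set of values of $t$.

\begin{lem}\label{slide}
Let $\nu:Q\to\mu$ be a character of a subgroup of $G$, compatible with $\theta_x$. There is $k\in\Kd_x$ such that ${}^k\nu$ is compatible with $\theta_t$ for all $t\geq0$.
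\end{lem}

\begin{proof}
Suppose that $\nu$ is compatible with $\theta_s$ for $0\leq s\leq t$. The character $\nu\theta_{t+\epsilon}^{-1}$ of $Q\cap\Kp_{t+\epsilon}$ is trivial on $Q\cap\Kp_t$, so it extends to the Lagrangian $\Kp_{t+\epsilon}/\Kp_t$. It is thus given by pairing with an element of the opposite Lagrangian. Hence some conjugate of $\nu$ under $\bar U\cap\Kd_t$ is compatible with $\theta_{t+\epsilon}$, and so with all $\theta_s$ up to and including the next $s>t$ with $V_s\neq0$. This conjugation preserves the earlier compatibilities, since $\bar U\cap\Kd_t\subseteq\Kd_s$ fixes $\theta_s$ for $s\leq t$. Iterating, we obtain a convergent product $k\in\bar U\cap\Kd_x$ with the required property.
\end{proof}

\begin{lem}\label{rigid}
Let $\bT\subseteq\bL$ be a split maximal torus whose apartment contains $x$. Let $(Q,\nu,Q^\dagger)$ be either $(\Kp_y,\theta_y,\Kd_y)$ with $y$ in this apartment, or $(U',1,P')$ for a parabolic subgroup $P'\supseteq T$ with unipotent radical $U'$. If $u\in U$ and ${}^u\nu$ is compatible with $\theta_t$ for all $t\geq0$, then $u\in\Kd_xQ^\dagger$.
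\end{lem}

\begin{proof}
There is a least $t\geq0$ such that $u\in(U\cap\Kd_t)(U\cap Q^\dagger)$. Suppose that $t>0$. As $Q^\dagger$ fixes $\nu$, we may assume that $u\in\Kd_t$. Write $u=u^+\prod\exp(X_\alpha)$, where $u^+\in U\cap\Kp_t$ and the $X_\alpha$ lie in distinct root spaces and are non-zero in $V_t$. Since $u^+\in\Kd_{t-\epsilon}$, minimality gives an $\alpha$ with $\exp(X_\alpha)\notin Q^\dagger$.

In the first case this forces $\alpha(y-x-t\lambda)<0$. In the second it forces $U_{-\alpha}\subseteq U'$. In both cases $U_{-\alpha,x+t\lambda,f(\alpha)}\subseteq\ker\nu$. For $\exp(Y)$ in this group, the element $u\exp(Y)u^{-1}$ lies in $\ker({}^u\nu)$. By \eqref{wall} it also lies in $\Kp_{t-\epsilon}$, where $\theta_{t-\epsilon}$ takes on it the value $\psi(\omega(X_\alpha,Y))$. This differs from $1$ for some $Y$, a contradiction.
\end{proof}

\begin{prop}\label{splitint}\leavevmode
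\begin{enumerate}
\item Let $P'$ be a parabolic subgroup with unipotent radical $U'$. If $\theta_x$ is trivial on $U'\cap\Kp_x$, then for some $k\in\Kd_x$ the group $\bP'\cap{}^k\bL$ contains a split maximal torus whose apartment contains $x$.
\item If $\theta_{\delta,x}$ and $\theta_{\delta',x'}$ are compatible, then $\Kd_{\delta,x}\delta\cap\Kd_{\delta',x'}\delta'\ne\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
i) By Lemma \ref{slide}, we may assume that the trivial character of $U'$ is compatible with all $\theta_t$, $t\geq0$. As $P\cap P'$ contains a split maximal torus, we have $P'={}^uP''$, where $u\in U$ and $P''\cap L$ is a parabolic subgroup of $L$. The latter contains a split maximal torus whose apartment contains $x$. Lemma \ref{rigid} gives $u\in\Kd_xP''$, as required.

ii) Put $\theta'=\theta_{\delta',x'}$, and inflate $\chi_E$ to $P$. After conjugating $(\delta',x')$ under $\Kd_{\delta,x}$, we may assume that $\theta'$ is compatible with all $\theta_t$, $t\geq0$. It is then compatible with the restriction of $\chi_E$ to $L_{x,0+}U$.

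Choose $y\in\B_\delta\cap Ux'$. In an apartment of $L$ containing $x$ and $y$, choose a Borel subgroup $B_L$ of $L$ for which $x-y$ is dominant, and put $B=B_LU$. Then $B\cap G_{x',0+}\subseteq L_{x,0+}U$, so $\theta'$ is compatible with $\chi_E|_B$.

We apply i) to $\theta'$ and $B$. After conjugating $\delta'$ under $\Kd_{\delta',x'}$, which does not change $\theta'$, we find a split maximal torus $T'\subseteq B\cap L'$ whose apartment contains $x'$. Choose $u\in U$ with $T'\subseteq{}^uL$. The data $\delta'$ and $u\delta$ induce the same character of $T'_{0+}$, so $\delta'=u\delta$ by \ref{chars}. Thus $\theta'={}^u\theta_{\delta,z}$ with $z=u^{-1}x'\in\B_\delta$. Lemma \ref{rigid} gives $u=kk'$ with $k\in\Kd_{\delta,x}$ and $k'\in\Kd_{\delta,z}$. Then $k\delta=(uk'^{-1}u^{-1})\delta'$ lies in both orbits.
\end{proof}

\subsection{Descent}\label{descent}

We return to a datum over $F$. Restricting characters from $E$ to $F$ is not enough, since $p$ may divide $[E:F]$.

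\alin{Geometric characters}\label{geom}
Let $\breve E$ be the completed maximal unramified extension of $E$. Let $\Gamma$ be the group of its $F$-automorphisms generated by the inertia group $\Gamma_0$ and a Frobenius lift $\sigma$. A \emph{$\Gamma$-group} is a connected perfect pro-unipotent group $\Y$ over $\bar\kk$ with an action of $\Gamma$, in which $\Gamma_0$ acts algebraically and $\sigma$ acts as a Frobenius. An example is $\bG(\breve E)_{x,0+}$ for $x\in\B$. We write $\Y(F)$, $\Y(E)$ for the corresponding groups of fixed points. As $|\Gamma_0|$ is prime to $p$, the group $\Y^{\Gamma_0}$ is connected. Coprime action for $\Gamma_0$ and Lang's theorem for $\sigma$ give the following.
\begin{itemize}
\item[(L)] If $\Y$ acts transitively and equivariantly on a non-empty $\Gamma$-set, with closed connected stabilizers, then the $\Gamma$-fixed points form one non-empty $\Y(F)$-orbit.
\end{itemize}
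A character of $\Y(E)$ is \emph{geometric} if it is the Frobenius trace function of a multiplicative torsor over $\kk_E$ under a finite subgroup of $\mu$. We use three standard facts about these rank one local systems (see \cite{Bo} for background).
\begin{itemize}
\item They have no automorphisms, so they descend along any Frobenius that fixes their class. By Lang's theorem, such a torsor is trivial if its trace function is.
\item If $\Y$ is commutative, every smooth character $\nu$ is geometric. Over a finite unramified extension $E'/E$, its torsor has trace function $\nu\circ\Nm$.
\item By Chebotarev's theorem, a torsor is multiplicative if its trace functions over all such $E'$ are homomorphisms.
\end{itemize}
Let $\nu$ be a Galois invariant geometric character of $\Y(E)$. By the first fact, its torsor is $\Gamma$-invariant. Restricting this torsor to $\Y^{\Gamma_0}$ and taking the trace of $\sigma$, we obtain a character $\nu_F$ of $\Y(F)$.

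\begin{lem}\label{desc}
The homomorphism $\nu\mapsto\nu_F$ is injective and commutes with pullback along homomorphisms of $\Gamma$-groups. On $\LL_{x,0+}:=\bL(\breve E)_{x,0+}$, it sends $\chi_E$ to $\chi$.
\end{lem}

\begin{proof}
Compatibility with pullback is clear. If $\nu_F=1$, the torsor is trivial on $\Y^{\Gamma_0}$, so $\nu$ is trivial on $\Y(E)^{\Gamma_0}$. It is also trivial on $[\Y(E),\Gamma_0]$. By coprime action these two subgroups generate $\Y(E)$, so $\nu=1$.

For a torus, the last claim follows from the second fact above. Indeed, if $E_0$ is the maximal unramified subextension of $E$, then $\chi_E$ restricts to $\chi\circ\Nm_{E_0/F}$ on $E_0$-points. In general, choose a $z$-extension $\bL_1\to\bL$ split over $E$. On $\bL_1$, both characters come from the torus $\bL_{1,\rm ab}$, and $L_{1,x,0+}\to L_{x,0+}$ is surjective by \cite[Lemma 3.5.3]{Ka}.
\end{proof}

\alin{The objects over $F$}
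For $x\in\B_\delta$, the formulas of Section \ref{groups} over $\breve E$ define $\Gamma$-groups $\KK_x^+$, $\KK_x^\dagger$, $\mathbb V_x$ and $H(\mathbb V_x)$, by Proposition \ref{splitgroups} iii). From now on $\Kp_x$, $\Kd_x$, $\fk_x^+$, $\fk_x^\dagger$, $V_x$ and $H(V_x)$ denote $\Gamma$-fixed points. Then $V_x$ is a symplectic $\kk$-vector space and $H(V_x)$ is an extension of $V_x$ by $\kk$. We again write $\HH_x$ for its pushout along $\psi$.

Put $\mathbb X=\KK^\dagger_x\times_{\mathbb V_x}H(\mathbb V_x)$. The map $j_x$ over $E$ gives a Galois invariant character $\xi(g,h)=j_x(g)h^{-1}$ of $\mathbb X(E)$. As a variety, $\mathbb X$ is the product of $\bT(\breve E)_{0+}$, of $\mathbb G_a$ and of root subgroups. In these coordinates $\xi(t,z,u)=\chi_E(t)\psi(z)^{-1}$, and the same formula holds over each unramified $E'/E$. The last two facts of \ref{geom} show that $\xi$ is geometric. We define
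\[j_x:\Kd_x\to\HH_x,\qquad j_x(g)=\xi_F(g,h)\,h,\]
where $h\in H(V_x)$ is any element with the same image in $V_x$ as $g$. We put $\theta_x=j_x|_{\Kp_x}$. Enlarging $E$ replaces the torsor of $\xi$ by one that restricts to it, so $j_x$ does not depend on $E$.

\begin{prop}\label{props}
These objects depend only on $\delta$ and the cell of $x$, and they commute with conjugation of $(\delta,x)$ by $G$. Moreover:
\begin{enumerate}
\item $j_x$ induces $\Kd_x/\Kp_x\simeq V_x$. We have $L\cap\Kd_x=L_{x,0+}$, and $\theta_x=\chi$ on this group.
\item Let $x\succeq y$. Then $\Kp_y\subseteq\Kp_x$ and $\Kd_x=L_{x,0+}(\Kd_x\cap\Kd_y)$. The subspace $W=W_{x,y}=\fk^+_x/\fk^+_y$ of $V_y$ is isotropic and lifts canonically to $\HH_y$. If $\HH_{x,y}\subseteq\HH_y$ is the preimage of $W^\perp$, then $\HH_{x,y}/W=\HH_x$ and $j_y^{-1}(\HH_{x,y})=\Kd_x\cap\Kd_y$. On this last group, $j_y$ induces $j_x$.
\item Let $\lambda$ be a real cocharacter of a maximal split torus of $\bL$ whose apartment contains $x$, with associated parabolic subgroups $MU$ and $M\bar U$ of $G$. Put $x_t=x+t\lambda$. Then $\Kp_{x_t}$ and $\Kd_{x_t}$ have Iwahori decompositions, and $\theta_{x_t}$ is trivial on the factors in $U$ and $\bar U$. The factors in $M$, with their character, are those attached to $(\delta_M,x)$. For $s<t$,
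\[U\cap\Kd_{x_s}\subseteq\Kp_{x_t},\qquad\bar U\cap\Kd_{x_t}\subseteq\Kp_{x_s}.\]
The images in $V_x$ of $U\cap\Kd_x$ and $\bar U\cap\Kd_x$ are isotropic, dual to each other, and orthogonal to the image of $M\cap\Kd_x$.
\end{enumerate}
\end{prop}

\begin{proof}
Over $E$ and $\breve E$, each statement is read off from the root subgroups in an apartment containing the points involved, by Proposition \ref{splitgroups}. All the groups that occur are products of root subgroups, and possibly of $\bT(\breve E)_{0+}$ and $\mathbb G_a$, so they are connected. The statements on groups therefore descend by (L). Those on characters descend by Lemma \ref{desc}. For ii), one applies that lemma to the pullbacks of the two characters $\xi$ to $(\KK_x^\dagger\cap\KK_y^\dagger)\times_{\mathbb V_y}H(\mathbb V_y)$.
\end{proof}

\begin{lem}\label{orbit}
For $x,y\in\B_\delta$, we have
\[N\cap\Kd_x\Kd_y=L_{x,0+}L_{y,0+}\qquad\text{and}\qquad\Kd_x\delta\cap\Kd_y\delta=(\Kd_x\cap\Kd_y)\delta.\]
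The same holds over $\breve E$.
\end{lem}

\begin{proof}
The second equality follows from the first. The first descends from $\breve E$ by (L), applied to $\LL_{x,0+}\cap\LL_{y,0+}$. So we work over $\breve E$, in an apartment of $\bL$ containing $x$ and $y$. Choose a Borel subgroup $TU$ of $G$ for which $y-x$ is dominant. Then
\[\KK^\dagger_x\KK^\dagger_y=(\bar U\cap\KK^\dagger_x)\,T_{0+}\,(U\cap\KK^\dagger_y).\]
Any $n$ normalizing $\bL$ has the form $\bar u\dot wu$, with $\bar u\in\bar U\cap L$, $u\in U\cap L$ and $\dot w$ normalizing $T$. If $n$ lies in the displayed set, the Bruhat decomposition of $G$ gives $\dot w\in T$. We conclude by uniqueness of factorization in the big cell.
\end{proof}

\begin{prop}\label{int}\leavevmode
\begin{enumerate}
\item Let $\bP'$ be a parabolic $F$-subgroup with unipotent radical $\mathbf U'$. If $\theta_x$ is trivial on $U'\cap\Kp_x$, then ${}^k\bS\subseteq\bP'$ for some $k\in\Kd_x$.
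\item If $\theta_{\delta,x}$ and $\theta_{\delta',x'}$ are compatible, then $\Kd_{\delta,x}\delta\cap\Kd_{\delta',x'}\delta'\ne\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove ii) first, with $E$ splitting both data. Put $\Y=\KK^+_{\delta,x}\cap\KK^+_{\delta',x'}$, which has finitely many components. For unramified $E'/E$, let $\nu_{E'}$ be the ratio of the two characters on $\Y(E')$. By Lemma \ref{desc}, it is trivial on $\Y^\circ(E')$. Enlarge $E$ so that $\Y(E)$ meets every component. The restriction of $\nu_{E'}$ to $\Y(E)$ is $\nu_E^{[E':E]}$. Hence $\nu_{E'}=1$ for a suitable $E'$.

By Proposition \ref{splitint} over $E'$, the $\Gamma$-set $\KK^\dagger_{\delta,x}\delta\cap\KK^\dagger_{\delta',x'}\delta'$ contains an $E'$-rational datum. Lemma \ref{orbit}, applied to this datum, shows that the set is one orbit of the connected group $\KK^\dagger_{\delta,x}\cap\KK^\dagger_{\delta',x'}$, with connected stabilizers. By (L) it has a $\Gamma$-fixed point. By (L) again, that point lies in $\Kd_{\delta,x}\delta$ and in $\Kd_{\delta',x'}\delta'$.

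For i), the same argument with $\Y=\KK_x^+\cap\mathbf U'$ lets us apply Proposition \ref{splitint} i). The torus it provides determines an opposite unipotent radical $\bar{\mathbf U}'$, and $\KK^\dagger_x=(\KK^\dagger_x\cap\bP')(\KK^\dagger_x\cap\bar{\mathbf U}')$. An element of $\bar{\mathbf U}'$ that conjugates a subtorus of this torus into $\bP'$ must centralize it. So the set of $k\delta$ with $k\in\KK^\dagger_x$ and ${}^k\bS\subseteq\bP'$ is one orbit of the connected group $\KK^\dagger_x\cap\bP'$, with connected stabilizers. We conclude by (L) as before.
\end{proof}

\alin{Comparison with \cite{DF}}\label{compare}
Assume that $p$ is odd and is not a torsion prime of $\bG$ or $\hat\bG$. Let $(\bG^i)$, $(r_i)$, $(\psi_i)$ be the twisted Levi sequence, depths and characters of \cite[\S\S2.3--2.4]{DF}. By \cite[2.3.3]{DF}, we have $r_\alpha=r_i$ for the roots of $\bG^{i+1}$ outside $\bG^i$. So our groups $\Kp_x$ and $\Kd_x$ are theirs.

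Their character of $\Kp_x$ is the product of the pullbacks of the $\psi_i$ along the projections $G^i_{x,0+}G_{x,(r_i/2)+}\to G^i_{x,0+}/G^i_{x,r_i+}$. These projections come from homomorphisms of $\Gamma$-groups. By Lemma \ref{desc}, their character is therefore the descent of the analogous product over $E$. That product kills root subgroups and equals $\chi_E$ on $\bT(E)_{0+}$. Hence their character is $\theta_x$.

\subsection{The direct factor $\Rep^\delta_R(G)$}

Let $e_{\delta,x}$ be the idempotent of the Hecke algebra $\HC_{R_0}(G)$ attached to $\theta_{\delta,x}$. We define $\Rep^\delta_R(G)$ as the full subcategory of those $V$ that are generated by the $e_{\delta,x}V$, $x\in\B_\delta$. By \ref{compare}, this agrees with the definition in \cite{DF}.

Let $D$ be the $G$-conjugacy class of our datum. For $x\in\B$, put $D_x=\{\delta\in D: x\in\B_\delta\}$, and write $\delta\sim_x\delta'$ if $\delta'\in\Kd_{\delta,x}\delta$. By Proposition \ref{int}, the idempotents $e_{\delta,x}$ and $e_{\delta',x}$ are equal if $\delta\sim_x\delta'$ and orthogonal otherwise. They lie in the group algebra of a fixed finite quotient of $G_{x,0+}$. So, following \cite[2.6.3]{DF}, we may define the idempotent
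\[e_x=\sum_{\delta\in D_x/\sim_x}e_{\delta,x}.\]
It depends only on the cell of $x$, and $e_{gx}=ge_xg^{-1}$.

\begin{lem}\label{tele}
If $z\in[x,y]$ and $z\succeq x$, then $e_ze_y=e_xe_y$ and $e_ye_z=e_ye_x$.
\end{lem}

\begin{proof}
By Proposition \ref{int}, we have $e_xe_y=\sum e_{\delta,x}e_{\delta,y}$, where $\delta$ runs over $D_x\cap D_y$ modulo the conjunction of $\sim_x$ and $\sim_y$. The same holds for $z$ in place of $x$.

As each $\B_\delta$ is a convex subcomplex, $D_z\cap D_y=D_x\cap D_y$. By Proposition \ref{props} ii), $\sim_z$ implies $\sim_x$. By Lemma \ref{orbit} and the inclusion $\Kd_x\cap\Kd_y\subseteq\Kd_z$, the relations $\sim_x$ and $\sim_y$ together imply $\sim_z$. So the two sums have the same index set. Finally, Proposition \ref{props} with $\lambda=y-x$ gives $\Kp_z=\Kp_x(U\cap\Kp_z)$ and $U\cap\Kp_z\subseteq\ker\theta_y$. Thus $e_{\delta,z}e_{\delta,y}=e_{\delta,x}e_{\delta,y}$. The second identity is proved in the same way.
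\end{proof}

Let $\mathrm{Eu}$ be the compactly supported Euler characteristic of semialgebraic sets. For a closed ball $\Sigma\subseteq\B$, put
\[u_\Sigma=\sum_{\text{cells }c}\mathrm{Eu}(\Sigma\cap c)\,e_c\ \in\HC_{R_0}(G).\]

\begin{lem}\label{unit}
For $y\in\Sigma$ we have $u_\Sigma e_y=e_y=e_yu_\Sigma$.
\end{lem}

\begin{proof}
For a cell $c$, let $\Sigma_c$ be the set of $x\in\Sigma\setminus\{y\}$ such that all points of $]x,y]$ close to $x$ lie in $c$. These sets partition $\Sigma\setminus\{y\}$, and $e_xe_y=e_ce_y$ for $x\in\Sigma_c$ by Lemma \ref{tele}. Additivity of $\mathrm{Eu}$ gives
\[u_\Sigma e_y=e_y+\sum_c\mathrm{Eu}(\Sigma_c)\,e_ce_y.\]
The set $\Sigma_c$ lies in an apartment containing $c$ and $y$. Its intersection with each ray from $y$ is empty or a half-open interval, and so has $\mathrm{Eu}=0$. Fubini's theorem for $\mathrm{Eu}$ gives $\mathrm{Eu}(\Sigma_c)=0$. The other identity is symmetric.
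\end{proof}

\begin{theo}\label{factor}
There is an idempotent $z_\delta$ in the center of $\Rep_{R_0}(G)$ such that $\Rep^\delta_R(G)=z_\delta\Rep_R(G)$ for all $R$. If $\delta$ and $\delta'$ are not conjugate, then $z_\delta z_{\delta'}=0$.
\end{theo}

\begin{proof}
Put $\HC=\HC_\C(G)$. By equivariance, $J=\sum_x\HC e_x=\sum_xe_x\HC$ is a two-sided ideal. By Lemma \ref{unit}, each $a\in J$ satisfies $u_\Sigma a=a=au_\Sigma$ for all large $\Sigma$.

Let $K$ be an open pro-$p$ subgroup, with averaging idempotent $e_K$. The algebra $e_K\HC e_K$ is left and right noetherian \cite{Be}. So its ideal $e_KJe_K$ is finitely generated on either side. For all large $\Sigma$, the element $z_K=e_Ku_\Sigma e_K$ is therefore a two-sided identity of this ideal. It follows that $z_K$ is independent of $\Sigma$ and is a central idempotent of $e_K\HC e_K$. By its definition, it has coefficients in $R_0$.

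For $K'\subseteq K$ we have $e_Kz_{K'}e_K=z_K$. So the $z_K$ define an idempotent $z_\delta$ of the center of $\Rep_{R_0}(G)$. We have $z_\delta e_x=e_x$ and $z_\delta V\subseteq\sum_xe_xV$, whence $z_\delta V=\sum_xe_xV$ for every $V$. The last assertion follows from Proposition \ref{int} ii).
\end{proof}

This factor contains $\ind_{\Kp_x}^G\theta_x$, so part i) of the main result is proved.

\subsection{Parabolic induction}\label{parabolic}

\begin{proof}[Proof of part iv) of the main result]
(a) Choose a central cocharacter $\lambda$ of $\bM$ that defines $\bP$, and a point $x$ in the building of $L\cap M$. By Proposition \ref{props} iii), for $w\in V$ and large $t$, the image of $e_{\delta,x_t}w$ in $r_P(V)$ is $e_{\delta_M,x}\bar w$. So $z_\delta V=0$ implies $z_{\delta_M}r_P(V)=0$. Now (a) follows from Frobenius reciprocity.

(b) By Mackey's formula, $r_P(\ind_{\Kp_x}^G\theta_x)$ is a direct sum of $U$-coinvariants of representations $\ind_{P\cap\Kp_{\delta',x'}}^P\theta_{\delta',x'}$, with $(\delta',x')$ conjugate to $(\delta,x)$. Such a summand vanishes unless $\theta_{\delta',x'}$ is trivial on $U\cap\Kp_{\delta',x'}$. In that case we may assume that $\bS'\subseteq\bP$, by Proposition \ref{int} i). Conjugating under $U$, we may assume that $\bS'\subseteq\bM$. Conjugating further under $U\cap L'$, we may assume that $x'$ lies in the building of $L'\cap M$. The summand is then the representation of $M$ induced from $\theta_{\delta'_M,x'}$, which proves (b).

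(c) We follow the outline of \cite[2.8.7]{DF}. Put $\tilde r=z_{\delta_M}r_P$. It suffices to show that the counit $\tilde r\,i_P\to\mathrm{id}$ is an isomorphism and that $\tilde r$ kills no non-zero object of $\Rep^\delta_R(G)$.

Consider the term of the geometric lemma indexed by $PwP$. By (a) and (b) for $\bM$, it sends $\Rep_R^{\delta_M}(M)$ into the factors attached to data $(wm\delta)_M$ with $m\in M$. By \ref{chars}, a datum $\delta'$ is determined by $\delta'_M$. So $(wm\delta)_M$ is $M$-conjugate to $\delta_M$ only if $w\in MNM=M$. This proves the first point.

Next suppose that $e_{\delta,x}V\neq0$, and put $e_t=e_{\delta,x_t}$. As $\bL\subseteq\bM$, the formulas \eqref{wall} hold over $F$. They show that $e_sV\neq0$ for small $s>0$. They also show that $e_{t-\epsilon}e_{t+\epsilon}e_{t-\epsilon}\in p^\Z e_{t-\epsilon}$ for every $t$. By the Iwahori decomposition, $e_te_s=e_te_{t'}e_s$ for $s<t'<t$. Hence $e_t$ is injective on $e_sV$ for all $t>s$ outside a discrete set. But a vector with zero image in $r_P(V)$ is killed by $e_t$ for large $t$. So $e_sV$ embeds in $e_{\delta_M,x}r_P(V)$, and $\tilde r(V)\neq0$.
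\end{proof}

\section{Equivalences of categories}

\subsection{Statement}

\alin{Heisenberg systems}\label{systems}
Let $\A_x$ be the quotient of $R_0[\HH_x]$ obtained by identifying the two copies of $\mu$. A maximal subgroup of $V_x$ that is isotropic for $\psi\circ\omega$ lifts to $\HH_x$. If $e$ is the averaging idempotent of a lift, we call $\A_xe$ a \emph{standard} module. The conjugates of $e$ are orthogonal with sum $1$, and $e\A_xe=R_0e$. So $\A_x$ is the algebra of $R_0$-endomorphisms of the free module $\A_xe$.

All standard modules are isomorphic. Indeed, after a conjugation two lifts agree over the intersection of their images in $V_x$. Their idempotents then satisfy $ee'e\in p^\Z e$ and $e'ee'\in p^\Z e'$.

If $x\succeq y$, the $W_{x,y}$-invariants of a standard $\A_y$-module form a standard $\A_x$-module. A \emph{Heisenberg system} consists of a standard $\A_x$-module $\W_x$ for each cell of $\B_\delta$, and of transitive isomorphisms $\beta_{x,y}:\W_x\to\W_y^{W_{x,y}}$. The poset of cells is contractible, so its cohomology with values in $R_0^\times$ vanishes in degrees $1$ and $2$. Hence a Heisenberg system exists and is unique up to isomorphism, and its automorphism group is $R_0^\times$.

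The group $N$ acts on the family $(\HH_x)$. Let $\tilde N$ be the group of pairs consisting of an element $n\in N$ and of isomorphisms $\W_x\to\W_{nx}$ that are compatible with this action and with $\beta$. It is a central extension of $N$ by $R_0^\times$.

\begin{theo}\label{splitting}
There is a homomorphic section $s:L\to\tilde N$ such that $s(L_{x,0+})$ acts trivially on $\W_x$ for all $x\in\B_\delta$.
\end{theo}

This is proved in Section \ref{weil}.

\alin{The equivalence}\label{statement}
We embed $L$ in $\tilde N$ by $l\mapsto\chi(l)s(l)$. Then $L_{x,0+}$ acts on $\W_x$ through $j_x$. So $\tilde N$ permutes the subgroups $L_{x,0+}$, and the actions of $L_x$ and $\Kd_x$ on $\W_x$ combine into a representation $\kappa_x$ of $K_x:=L_x\Kd_x$. Note that $K_x/\Kd_x=L_x/L_{x,0+}$.

Let $\Rep^1_R(\tilde N)$ be the category of \emph{genuine depth-zero} representations: each $a\in R_0^\times$ acts by $a^{-1}$, and the restriction to $L$ lies in $\Rep^1_R(L)$. For connected $\delta$, this is just $\Rep^1_R(L)$.

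\begin{theo}\label{equiv}
There is an $R$-linear equivalence $\I:\Rep_R^1(\tilde N)\to\Rep^\delta_R(G)$. If $\delta$ is connected, then $\I(\ind_{L_x}^L\rho)\simeq\ind_{K_x}^G(\kappa_x\otimes\rho)$ for every representation $\rho$ of $L_x/L_{x,0+}$.
\end{theo}

\subsection{Construction of the equivalence}

We admit Theorem \ref{splitting}, and we extend scalars to $R$. Let $\varepsilon_x$ be the averaging idempotent of $L_{x,0+}$.

\alin{A bimodule}\label{bimod}
Put $\Pi_x=R[G]\otimes_{R[\Kd_x]}\W_x$. As $\ind_{\Kp_x}^{\Kd_x}\theta_x$ is a multiple of $\W_x$, the $\Pi_x$ are compact projective generators of $\Rep^\delta_R(G)$. An element $\tilde n\in\tilde N$ above $n$ gives the $G$-isomorphism
\[\Pi_x\to\Pi_{nx},\qquad g\otimes w\mapsto gn^{-1}\otimes\tilde nw.\]
For this action, $L_{x,0+}$ is trivial on $\Pi_x$.

Let $x\succeq y$, and put $J_{x,y}=L_{x,0+}\Kd_y\subseteq K_y$. By Proposition \ref{props} ii), this group contains $\Kd_x$, the map $\beta_{x,y}$ is $\Kd_x$-equivariant, and $J_{x,y}/\Kd_x=V_y/W_{x,y}^\perp$. The last group permutes the eigenspaces of $W_{x,y}$ in $\W_y$ simply transitively. So $\W_y=\ind_{\Kd_x}^{J_{x,y}}\W_x$, and
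\begin{equation}\label{coinv}
\Pi_x=R[G]\otimes_{R[J_{x,y}]}\W_y=(\Pi_y)_{L_{x,0+}}\simeq\varepsilon_x\Pi_y.
\end{equation}
The projections $\Pi_y\to\Pi_x$ are given by $g\otimes\beta_{x,y}(w)\mapsto g\otimes w$. They are transitive and $\tilde N$-equivariant, so they define an equivariant cellular sheaf on $\B_\delta$.

Now $\B_\delta$ is the product of the reduced building $X$ of $L$ and a vector space. By \eqref{coinv}, our sheaf is locally constant, hence constant, above each facet of $X$. It therefore amounts to a functor on the poset of facets of $X$. Using the inclusions $\varepsilon_x\Pi_y\subseteq\Pi_y$, we view it as an equivariant coefficient system on $X$.

We use the following case of the main theorem of \cite{La}. Suppose that each face map of a smooth $L$-equivariant coefficient system on $X$ identifies the value at a facet $x$ with the image of $\varepsilon_x$ in the value at the face. Then the system is $x\mapsto\varepsilon_x\Pi$, where $\Pi\in\Rep^1_R(L)$ is its homology in degree $0$. In our case, we obtain a module $\Pi$ with commuting actions of $G$ and $\tilde N$, and compatible identifications $\Pi_x=\varepsilon_x\Pi$. We define
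\[\I(V)=(\Pi\otimes_RV)_{\tilde N}.\]

For $x,y\in\B_\delta$, let $C_{x,y}\simeq\Hom_{\Kd_x\cap\Kd_y}(\W_x,\W_y)$ be the module of $G$-maps $\Pi_x\to\Pi_y$ that send $1\otimes\W_x$ into the span of $\Kd_x\otimes\W_y$.

\begin{lem}\label{line}
The map $\varepsilon_y:\Pi_x\to\Pi_y$ is a basis of the $R$-module $C_{x,y}$.
\end{lem}

\begin{proof}
We may assume that $x\neq y$. We use Proposition \ref{props} iii) with $\lambda=y-x$, and put $\bar P=M\bar U$. Choose $x=z_0,\dots,z_m=y$ in order along $[x,y]$, with consecutive points comparable for $\succeq$. The Iwahori decomposition in $L$ gives $\varepsilon_y\varepsilon_x=\varepsilon_{z_m}\cdots\varepsilon_{z_0}$. So our map is a composite of inclusions and projections $\Pi_z\to\Pi_{z'}$ as in \eqref{coinv}. Each of these sends $1\otimes\W_z$ into the span of $\Kd_z\otimes\W_{z'}$, which is the span of $(\bar U\cap\Kd_z)\otimes\W_{z'}$. As the groups $\bar U\cap\Kd_z$ decrease along the segment, the composite lies in $C_{x,y}$.

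The module $C_{x,y}$ is finitely generated and projective, and everything commutes with base change. So we may assume that $R$ is a field. It remains to show that $\dim C_{x,y}\leq1$ and that our map is non-zero.

An element of $C_{x,y}$ factors through a map from $(\W_x)_{U\cap\Kd_x}$ to $\W_y^{\bar U\cap\Kd_y}$. Both are absolutely irreducible Heisenberg representations of $M\cap\Kd_x$. Hence $\dim C_{x,y}\leq1$, as in \cite[\S3.5]{DF}.

Finally, consider the non-zero submodules $\Pi^\circ_z=R[\bar P]\otimes_{R[\bar P\cap\Kd_z]}\W_z$ of $\Pi_z$. We have seen that each step sends $\Pi_z^\circ$ into $\Pi^\circ_{z'}$. We claim that it is injective there. This is clear for an inclusion. For a projection we have $z'\succeq z$ and $J_{z',z}=\Kd_z(U\cap L_{z',0+})$. So $\bar P\cap J_{z',z}=\bar P\cap\Kd_z$, and the claim follows from \eqref{coinv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
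Let $\Theta_x$ be the genuine representation of $\tilde N$ compactly induced from the character of $R_0^\times L_{x,0+}$ that is trivial on $L_{x,0+}$. The $\Theta_x$ are compact projective generators of $\Rep^1_R(\tilde N)$. The functor $\I$ commutes with colimits and sends $\Theta_x$ to $\Pi_x$. So it suffices to show that $\Hom(\Theta_x,\Theta_y)\to\Hom_G(\Pi_x,\Pi_y)$ is bijective.

The source has a basis indexed by $n\in L_{y,0+}\backslash N/L_{x,0+}$, and $\I$ sends the element indexed by $n$ to $\varepsilon_y\tilde n$. By Mackey's formula, the target is a direct sum over $\Kd_y\backslash G/\Kd_x$. By Proposition \ref{int} ii), only the double cosets that meet $N$ contribute. By Lemma \ref{orbit}, these are indexed by $L_{y,0+}\backslash N/L_{x,0+}$. The summand indexed by $n$ is $C_{nx,y}\circ\tilde n$, and it has basis $\varepsilon_y\tilde n$ by Lemma \ref{line}. So $\I$ is an equivalence.

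For connected $\delta$, we have $\I(\ind_{L_x}^L\rho)=(\Pi_x\otimes\rho)_{L_x}=\ind_{K_x}^G(\kappa_x\otimes\rho)$.
\end{proof}

\subsection{Construction of a Heisenberg--Weil coefficient system}\label{weil}

To prove Theorem \ref{splitting}, we must find an $L$-equivariant Heisenberg system in which $L_{x,0+}$ acts trivially on $\W_x$. A partition of the $\bS$-weights into sets stable under $\Gamma$ and $-1$ decomposes each $\HH_x$ as a central product. We may therefore treat such sets separately and take the tensor product. A weight $a$ is called \emph{symmetric} if $-a\in\Gamma a$.

\alin{Asymmetric weights}
Write the set of asymmetric weights as $\Psi\sqcup-\Psi$, with $\Psi$ stable under $\Gamma$. Their contribution to $V_x$ is $V_x^\Psi\oplus V_x^{-\Psi}$, and both summands lift canonically to $\HH_x$. Let $\W_x$ be the module of functions on $V_x^{-\Psi}$, where $V_x^{-\Psi}$ acts by translations and $V_x^\Psi$ by characters. Let $\beta_{x,y}$ be inflation to $W_{x,y}^\perp\cap V_y^{-\Psi}$, followed by extension by zero. This is a Heisenberg system, and $L$ acts on it as required, by transport of structure.

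From now on we keep only symmetric weights. They are trivial on the split part of $\bS$, so we may replace $\bG$ by the centralizer of that split torus, and pull the system back at the end. Then $\B_\delta$ is the reduced building $X$ of $L$.

\begin{prop}\label{local}
There are homomorphisms $\Omega_x:L_x\to\A_x^\times$, for $x\in X$, with the following properties.
\begin{enumerate}
\item $\Omega_x$ is trivial on $L_{x,0+}$, and conjugation by $\Omega_x(l)$ induces the action of $l$ on $\HH_x$.
\item For $g\in L$, the isomorphism $g:\A_x\to\A_{gx}$ sends $\Omega_x(l)$ to $\Omega_{gx}(glg^{-1})$.
\item If $x\succeq y$ and $l\in L_x\cap L_y$, then $\Omega_y(l)\beta_{x,y}=\beta_{x,y}\Omega_x(l)$.
\end{enumerate}
\end{prop}

In the proof we often drop the index $x$. Let $\tau:\A\to R_0$ be the coefficient of $1$ for the grading of $\A$ by $V$. Let $g$ be an automorphism of $\HH$ that fixes pointwise the preimage of $V^g$. Then the classical intertwiner
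\[t_g=\sum_{w\in V/V^g}g(\tilde w)\tilde w^{-1}\]
does not depend on the lifts $\tilde w$. It satisfies $t_gh=g(h)t_g$ for $h\in\HH$. Its terms lie above distinct elements of $V$, so $\tau(t_g)=1$.

\begin{proof}[Proof for $p=2$]
We may treat a single orbit $\Gamma a$. As $|\Gamma_0|$ is odd, we have $-a\notin\Gamma_0a$. So $\sigma$ permutes the $\Gamma_0$-orbits in $\Gamma a$ in a cycle of even length $2d$, and $\sigma^d\Gamma_0a=-\Gamma_0a$. Put $Q=q^d$. Let $c\in\mathbb F_{Q^2}$ act by $c^{q^i}$ on the weight spaces indexed by $\sigma^i\Gamma_0a$. This action commutes with $\Gamma$ and $L$, and makes $V$ an $\mathbb F_{Q^2}$-vector space. The subgroup $Z=\mu_{Q+1}$ preserves $\omega$, so it acts on $\HH$. It acts freely on $V\setminus\{0\}$.

Since $\psi$ has values $\pm1$, we may work in the $\Z[\frac12]$-form of $\A$ spanned by $H(V)$. Let $*$ be its anti-involution $h\mapsto h^{-1}$. Grouping terms into $Z$-orbits gives
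\begin{equation}\label{cong}
\tau(bb')\equiv\tau(b)\tau(b')\pmod{Q+1}\qquad\text{for $Z$-invariant $b,b'$}.
\end{equation}

Let $l\in L_x$. The map $w\mapsto l(\tilde w)\tilde w^{-1}$ is a $Z$-invariant character of $V^l$, hence is trivial. So $t_l$ is defined, and it is $Z$-invariant. The element $t_l^*t_l$ is central, so it equals $\tau(t_l^*t_l)=Q^{2m}$, where $m=\dim_{\mathbb F_{Q^2}}V/V^l$. Put $\Omega(l)=(-Q)^{-m}t_l$. This is the unique element $b$ that induces $l$ and satisfies
\[b^*b=1,\qquad\tau(b)\equiv1\pmod{Q+1}.\]
Indeed, the first condition determines $b$ up to sign, and $Q+1\geq3$. By \eqref{cong} and uniqueness, $\Omega$ is a homomorphism satisfying i) and ii).

For iii), let $e_W$ be the averaging idempotent of $W=W_{x,y}$. Then $\A_x=e_W\A_ye_W$, and $\tau_x=|W|\tau_y$ on this algebra. By \eqref{cong},
\[\tau_x(e_W\Omega_y(l))\equiv|W|\,\tau_y(e_W)\,\tau_y(\Omega_y(l))\equiv1.\]
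Uniqueness gives $e_W\Omega_y(l)=\Omega_x(l)$.
\end{proof}

\begin{proof}[Proof for odd $p$]
The defining relations identify $\HH$ with $\mu\times V$, with the cocycle $\psi(\frac12\omega)$. Let $\Omega'$ be the Weil representation of $\mathrm{Sp}_{\mathbb F_p}(V)$, viewed in $\A\otimes\C$. Then $\Omega'(g)=|V|^{-1/2}\,\mathrm{tr}(\Omega'(g))\,t_g$. As $\Omega'$ depends only on $\psi$, its traces are algebraic integers of $\mathbb Q(\mu_p)$. Also $|V|^{1/2}$ is an integral power of $p$. So $\Omega'$ has values in $\A^\times$.

Let $\sgn(l\,|\,A)$ denote the signature of an automorphism $l$ of a finite abelian group $A$ of odd order. It is multiplicative in exact sequences. For a vector space over a finite field, it is the quadratic character of the determinant. G\'erardin's theorem \cite[2.4(b)]{Ge}, in the corrected form recalled in \cite[3.6.2]{DF}, gives
\[\Omega'_y(l)\beta_{x,y}=\sgn(l\,|\,W_{x,y})\,\beta_{x,y}\Omega'_x(l).\]
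It remains to find quadratic characters $\eta_x$ of $L_x$, compatible with conjugation, such that $\eta_x\eta_y=\sgn(\cdot\,|\,W_{x,y})$ on $L_x\cap L_y$. Then $\Omega_x=\eta_x\Omega'_x$ has the required properties.

Let $\n\subseteq\g$ be the sum of the symmetric non-zero weight spaces, and put $\bar\n_x=\n_{x,0}/\n_{x,0+}$. Let $m_\alpha\in\{1,2,3\}$ be the squared length of $\alpha^\vee$, with short coroots of length $1$ in each simple factor. The normalized invariant form of the Chevalley Lie algebra restricts to an $L$-invariant symmetric form on $\n$, given by $m_\alpha XY$ on $\g_\alpha\times\g_{-\alpha}$. The induced form on $\bar\n_x$ is non-degenerate unless $p=3$ and some $m_\alpha$ equals $3$. In that case its radical is spanned over $\bar\kk$ by the lines with $m_\alpha=3$. This radical carries the non-degenerate form $XY$, which is invariant because it is the reduction of one third of the form on the Chevalley lattice. We then replace $\bar\n_x$ by the orthogonal sum of the radical and the quotient.

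In all cases $L_x$ acts on a non-degenerate quadratic space over $\kk$. Let $\mathrm{sn}_x$ be the quadratic character of its spinor norm, and put
\[\eta_x(l)=\mathrm{sn}_x(l)\,\sgn(l\,|\,\n_{x,0+}/\fk^+_x).\]
Let $x\succeq y$. The subspace $W'=\n_{x,0+}/\n_{y,0+}$ of $\bar\n_y$ is isotropic, and $W'^\perp/W'=\bar\n_x$. In the exceptional case, the same holds for the associated graded spaces. On the stabilizer of $W'$, the spinor norm is the product of the determinant on $W'$ and the spinor norm on $W'^\perp/W'$. Hence $\mathrm{sn}_x\mathrm{sn}_y=\sgn(\cdot\,|\,W')$. Computing the signature on $\n_{x,0+}/\fk_y^+$ in two ways gives
\[\sgn(l\,|\,\n_{x,0+}/\fk^+_x)\sgn(l\,|\,W_{x,y})=\sgn(l\,|\,W')\sgn(l\,|\,\n_{y,0+}/\fk^+_y).\]
Thus $\eta_x\eta_y=\sgn(\cdot\,|\,W_{x,y})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{splitting}]
Take any Heisenberg system for the symmetric weights, and let $\tilde L$ be the central extension of $L$ that it defines. For $l\in L_x$, let $s_x(l)$ be the lift of $l$ that acts on $\W_x$ by $\Omega_x(l)$. By Proposition \ref{local} ii), the sections $s_x$ are compatible with conjugation. By iii), applied along $[x,y]$, the sections $s_x$ and $s_y$ agree on $L_x\cap L_y$ for all $x,y\in X$.

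Let $L^0$ be the normal subgroup of $L$ generated by the parahoric subgroups. A closed chamber $\bar C$ is a strict fundamental domain for its action on the simply connected complex $X$. So $L^0$ is the colimit of the stabilizers of the faces of $\bar C$ \cite[II.12]{BH}. The $s_x$ with $x\in\bar C$ thus glue to a section $s^0$ on $L^0$. By conjugation, $s^0$ agrees with $s_x$ on $L^0\cap L_x$ for every $x$, and it is equivariant under $L$.

If $c$ is the barycenter of $\bar C$, then $L=L^0L_c$. For $h\in L^0$ and $l\in L_c$, the formula $s(hl)=s^0(h)s_c(l)$ defines the required section.
\end{proof}

\section{Applications}

\subsection{Blocks}

By Theorem \ref{equiv}, the following result completes the proof of the main result. Dat and Lanard \cite{DL} prove it when $\bL$ is quasi-split or $p\nmid|\pi_1(\bL_{\rm der})|$, and they expect it in general. We use their theorem that the group algebra over $\Zb$ of a finite reductive group in characteristic $p$ has no central idempotent other than $0$ and $1$ \cite[1.0.1]{DL}. The first step below also follows their method.

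\begin{theo}\label{block}
If $\bL$ is a tamely ramified connected reductive group and $R\subseteq\Zb$, then $\Rep^1_R(L)$ is indecomposable.
\end{theo}

\begin{proof}
We may assume that $R=\Zb$. Let $z$ be a non-zero idempotent of the center of $\Rep_R^1(L)$. It suffices to show that $z$ acts by $1$ on the trivial representation. Over $\C$, the idempotent $z$ is given by a set of Bernstein components. Let $\Lambda_L=\pi_1(\bL)_{I_F}^\sigma$ be the target of the Kottwitz homomorphism. The characters of $\Lambda_L$ permute the central idempotents by twisting. This action factors through a finite quotient, which is represented by characters of finite order.

\emph{Step 1: $z$ acts by $1$ on some character of $\Lambda_L$.} We may replace $z$ by the union of its twists. Let $\pi$ be an irreducible cuspidal complex representation of $L_{x,0}/L_{x,0+}$. By \cite[\S6]{MP}, there is a Levi subgroup $M$ such that each irreducible quotient of $\ind_{L_{x,0}}^L\pi$ has cuspidal support $(M,\ind_{M_x}^M\tilde\pi)$, with $\tilde\pi$ containing $\pi$. Two such $\tilde\pi$ differ by a character of $\Lambda_M$. The kernel of $\Lambda_M\to\Lambda_L$ is torsion-free, since it embeds in the coinvariants of a permutation module. So this character comes from $\Lambda_L$, up to an unramified twist.

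Hence $z$ acts by a scalar on $\ind_{L_{x,0}}^L\pi$. By Harish-Chandra theory, the same holds for all irreducible $\pi$. So $z$ acts on $\ind_{L_{x,0+}}^LR$ through a central idempotent of $R[L_{x,0}/L_{x,0+}]$. For some $x$ this idempotent is non-zero, hence equal to $1$. Step 1 follows.

\emph{Step 2: $z$ acts by the same scalar on all characters of $\Lambda_L$.} Let $P$ be a minimal parabolic subgroup, with Levi component $M$. Then $M/M_{0+}$ is an extension of $\Lambda_M$ by the finite torus $\mathsf T=M_0/M_{0+}$. On representations induced from $M/M_{0+}$, the idempotent $z$ acts as $i_P(z_M)$ for a central idempotent $z_M$ of $\C[M/M_{0+}]$. Inducing the regular representation over $R$ shows that $z_M$ has coefficients in $R$. Each character $\xi$ of $\Lambda_L$ embeds in $i_P(\xi|_M)$, so it suffices to prove that $z_M$ is a scalar.

Being invariant under unramified twists, $z_M$ is supported on the finite torsion subgroup of $M/M_{0+}$. For each $\ell\ne p$, it is a sum of $\ell$-block idempotents of this group. Such idempotents are supported on $\ell$-regular elements that centralize all normal $\ell$-subgroups. So each $g$ in the support of $z_M$ has $p$-power order and centralizes $\mathsf T$.

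Suppose that $g\neq1$. The kernel of $\pi_1(\bM)\to\pi_1(\bM_{\rm ad})$ is torsion-free, and inertia acts through a group of order prime to $p$. So $g$ has non-trivial image in $\Lambda_{M_{\rm ad}}$. The anisotropic group $M_{\rm ad}$ is a product of groups $\Delta^\times/F'^\times$, where $\Delta$ is a division algebra with center $F'$. For one of them, a power of $g$ acts on the residue field $\kk_\Delta$ by an automorphism of order $p$. Let $\kk_1$ be its fixed field, and let $A$ be the kernel of the norm $\kk_\Delta^\times\to\kk_1^\times$.

The order of $A$ is greater than $1$, and it is congruent to $p$ modulo $|\kk_1^\times|$. So $A\cap\kk_1^\times=1$. Thus $A$ embeds in $\kk_\Delta^\times/\kk_{F'}^\times$, and $g$ does not centralize its image. But $A$ lifts to $\mathrm{SL}_1(\Delta)$, so this image comes from $\mathsf T$. This is a contradiction.
\end{proof}

\subsection{Hecke algebras and supercuspidal representations}

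\begin{cor}
Let $p$ be arbitrary, let $\delta$ be connected, and let $\rho$ be an $R$-representation of $L_x/L_{x,0+}$ for some $x\in\B_\delta$. There is an isomorphism of $R$-algebras
\[\End_L(\ind_{L_x}^L\rho)\simeq\End_G(\ind_{K_x}^G(\kappa_x\otimes\rho)).\]
If $R=\C$ and $\ind_{L_x}^L\rho$ is irreducible, then $\ind_{K_x}^G(\kappa_x\otimes\rho)$ is irreducible and supercuspidal.
\end{cor}

\begin{proof}
The isomorphism and the irreducibility follow from Theorems \ref{factor} and \ref{equiv}. As $K_x$ is open and compact modulo the center, an irreducible representation compactly induced from it is supercuspidal.
\end{proof}

\end{document}
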